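\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}

\title{Algebraically General Spacetimes as Solutions of\\ Topologically Massive Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct vacuum solutions of topologically massive gravity that are neither Kundt nor homogeneous. For metrics with a two-dimensional non-abelian algebra of Killing vectors, we reduce the field equation to a quadratic flow on a family of cubic surfaces. The non-linear equation that governs the Kundt solutions is a boundary case of this system. For every Chern--Simons coupling $\mu$ and every $\Lambda\le0$ we find a smooth elementary solution of Petrov--Segre type I with non-constant curvature invariants. For $\Lambda<0$ it interpolates between the round and a squashed AdS$_3$. When $\Lambda=-25\mu^2$ we also obtain a stationary, rotationally symmetric and geodesically complete soliton in closed form. When $\Lambda=-\mu^2/9$ we obtain a one-parameter family of rational type I metrics. To our knowledge these are the first explicit inhomogeneous solutions of type I.
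\end{abstract}

\tableofcontents

\section{Introduction}

The vacuum field equation of topologically massive gravity (TMG) \cite{DJT} is
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}+\frac1\mu C_{\mu\nu}=0\,,\qquad
C_{\mu\nu}=\epsilon_\mu{}^{\alpha\beta}\nabla_\alpha\big(R_{\beta\nu}-\tfrac14Rg_{\beta\nu}\big)\,. \label{TMG}
\end{equation}
The sign of $\mu$ can be reversed by a change of orientation. For $\Lambda\le0$ we write $\Lambda=-m^2$ and allow $m$ to have either sign. A solution has Petrov--Segre type I, or is algebraically general, where the traceless Ricci tensor $S^\mu{}_\nu$ has three distinct eigenvalues, real or complex \cite{CPS1}.

The explicit solutions that we know of in the literature belong to two classes.
\begin{enumerate}
\item \emph{Locally homogeneous spacetimes.} These include squashed AdS$_3$ and some type I metrics \cite{NB,Ortiz,Mout}. The solutions with constant scalar invariants (CSI) are surveyed in \cite{SS}.
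\item \emph{Kundt spacetimes}, which have a null geodesic congruence without expansion. Chow, Pope and Sezgin \cite{CPS2} reduced this class to one non-linear and two linear ordinary differential equations, which they solved in the CSI case. Chakhad \cite{Chakhad} found explicit non-CSI members at the chiral point $\Lambda=-\mu^2$.
\end{enumerate}
No Kundt solution is of type I \cite{CPS2}. Conversely, the Goldberg--Sachs theorem of Nurowski and Taghavi-Chabert \cite{NT} shows that an algebraically special solution is Kundt or has a shear-free congruence of timelike geodesics. The solutions outside the Kundt class are called Robinson--Trautman in \cite{CPS2}, where their construction is left open.

The most obvious routes to inhomogeneous examples have not produced closed forms. A non-null hypersurface-orthogonal Killing vector forces a solution to be Einstein \cite{AN}. Kilicarslan and Kol\'a\v r \cite{KK} treated null congruences with expansion $1/r$, but without sources their reduced equations are those of Einstein gravity. Two commuting Killing vectors lead to Cl\'ement's mechanical system \cite{Clement}. Ertl, Grumiller and Johansson \cite{EGJ} divided its solutions into three explicit sectors, all CSI, and a generic sector, which they constructed numerically.

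We shall instead take two Killing vectors with $[X_1,X_2]=X_1$. This is the symmetry of the Kundt backgrounds of \cite{CPS2}, as Chakhad observed for his examples, but we do not impose the Kundt condition. The method is that of invariant frames, familiar from Bianchi cosmology \cite{EM}. Because the group is non-abelian, two components of (\ref{TMG}) determine the Ricci tensor algebraically in terms of the connection, and a small first-order system remains.

We shall show that every solution with this symmetry is Kundt, locally homogeneous, or given by that system. For all $\mu$ and $\Lambda$, the system describes a two-parameter family of metrics that are generically inhomogeneous and of type I. Our main explicit result is that, for $\Lambda=-m^2$ and $m\ne5\mu,\ \mu/3$, the metric
\begin{equation}
\begin{gathered}
\ud s^2=\ud\rho^2+\frac{4}{(5\mu-m)\,y}\,\big[v\,\ud u+(\mu-m)\,\ud\rho\big]\Big[\frac{\ud v}{v}+v\,\ud u-y\,\ud\rho\Big]\,,\\
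y=\frac{\mu-3m}{3\,(1+\ue^{(3m-\mu)\rho})}
\end{gathered}
\label{main}
\end{equation}
solves TMG and is not CSI. It is of type I unless $m=\mu$, when it becomes one of Chakhad's Kundt metrics. Choosing the sign of $m$ so that $\mu m\le0$ avoids all three exceptional values. There is therefore an explicit inhomogeneous non-Kundt solution for every $\mu$ and every $\Lambda\le0$. The value $m=5\mu$ corresponds to commuting Killing vectors, and gives a closed-form solution in the generic sector of \cite{EGJ}.

Section 2 contains the reduction and the algebraic classification. We derive (\ref{main}) in Section 3, the stationary soliton in Section 4, and a further family with a continuous parameter in Section 5. Section 6 lists what remains open.

\section{Solutions with Two Non-Commuting Killing Vectors}

\subsection{Invariant frames}

Let $X_1,X_2$ be Killing vectors with $[X_1,X_2]=X_1\neq0$. Killing vectors that are pointwise proportional on an open set are constant multiples of each other there. Hence, on a dense open set, the orbits are surfaces of locally constant causal character. We work locally in this set, and begin with timelike orbits.

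Let $\rho$ be the signed distance from one orbit, and let a prime denote $\ud/\ud\rho$. Choose an invariant null frame $e_\pm$ on that orbit, and transport it parallel along $e_\rho=\partial_\rho$. Then
\begin{equation}
\ud s^2=\ud\rho^2+2e^+e^-\,,
\end{equation}
and we direct $\rho$ so that $\epsilon_{\rho+-}=1$. The structure equations are
\begin{equation}
\begin{aligned}
\ud e^+&=\ud\rho\wedge(He^++qe^-)+b\,e^+\wedge e^-\,,\\
\ud e^-&=\ud\rho\wedge(pe^++He^-)+a\,e^+\wedge e^-\,,
\end{aligned}
\label{structure}
\end{equation}
where $H,p,q,a,b$ depend only on $\rho$. Since the group is non-abelian, $a$ and $b$ do not vanish together. The identity $\ud^2=0$ gives
\begin{equation}
a'=-Ha+bp\,,\qquad b'=-Hb+aq\,. \label{jacobi}
\end{equation}
The non-zero covariant derivatives of the frame are
\begin{equation}
\begin{aligned}
\nabla_+e_+&=ae_+-pe_\rho\,,&\nabla_+e_-&=-ae_--He_\rho\,,&\nabla_+e_\rho&=He_++pe_-\,,\\
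\nabla_-e_+&=be_+-He_\rho\,,&\nabla_-e_-&=-be_--qe_\rho\,,&\nabla_-e_\rho&=qe_++He_-\,.
\end{aligned}
\label{connection}
\end{equation}
Thus $p,q,H$ are the $++$, $--$, $+-$ components of the second fundamental form of the orbits, and the Gaussian curvature of the orbits is
\begin{equation}
K=2ab\,.
\end{equation}

If $p\equiv0$, then $e_+$ is tangent to null geodesics. Their transverse direction is $e_\rho$, and $\nabla_\rho e_+=0$, so the spacetime is Kundt. The same holds for $e_-$ if $q\equiv0$. By (\ref{jacobi}), $a\equiv0$ forces $p\equiv0$, and $b\equiv0$ forces $q\equiv0$. Outside the Kundt class we may therefore assume $K\neq0$.

\subsection{General solutions}

\paragraph{Timelike orbits:}
The Gauss--Codazzi equations give
\begin{equation}
\begin{gathered}
R_{\rho\rho}=-2(H'+H^2+pq)\,,\qquad R_{+-}=K-H'-2H^2\,,\\
P:=R_{++}=-p'-2Hp\,,\qquad Q:=R_{--}=-q'-2Hq\,,\\
U:=R_{\rho+}=-2bp\,,\qquad V:=R_{\rho-}=2aq\,.
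\end{gathered}
\label{ricci}
\end{equation}
The trace of (\ref{TMG}) is $R=6\Lambda$, which reads
\begin{equation}
H'=-\tfrac32(H^2+\Lambda)+\tfrac12(K-pq)\,. \label{trace}
\end{equation}
Once this is imposed, the components of $S_{\mu\nu}$ are $P,Q,U,V$ and
\begin{equation}
E:=S_{\rho\rho}=-2S_{+-}=H^2+\Lambda-pq-K\,.
\end{equation}
The rest of the field equation is $C_{\mu\nu}+\mu S_{\mu\nu}=0$, or equivalently
\begin{equation}
\nabla_\alpha S_{\beta\nu}-\nabla_\beta S_{\alpha\nu}=\mu\,\epsilon_{\alpha\beta}{}^{\gamma}S_{\gamma\nu}\,. \label{curl}
\end{equation}
In our frame, $C_{\rho\nu}=\nabla_-S_{+\nu}-\nabla_+S_{-\nu}$ and $C_{\pm\nu}=\pm(\nabla_\pm S_{\rho\nu}-\nabla_\rho S_{\pm\nu})$. The Cotton tensor is symmetric and traceless, and by (\ref{connection}) its five independent components are
\begin{equation}
\begin{gathered}
C_{\rho+}=HU-pV-2bP\,,\qquad C_{\rho-}=qU-HV-2aQ\,,\\
C_{\rho\rho}=pQ-qP-aV-bU\,,\\
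C_{++}=-P'-HP+\tfrac32pE-aU\,,\qquad C_{--}=Q'+HQ-\tfrac32qE-bV\,.
\end{gathered}
\label{cotton}
\end{equation}

Introduce the boost-invariant variables
\begin{equation}
x=\frac{bp}{a}\,,\qquad y=\frac{aq}{b}\,.
\end{equation}
Then $xy=pq$, and (\ref{jacobi}) becomes $a'=(x-H)a$, $b'=(y-H)b$. The $\rho\pm$ components of the field equation are algebraic in $P$ and $Q$:
\begin{equation}
P=-p\,(H+\mu+y)\,,\qquad Q=-q\,(H-\mu+x)\,. \label{PQ}
\end{equation}
By (\ref{ricci}), they are equivalent to
\begin{equation}
p'=(\mu-H+y)\,p\,,\qquad q'=(-\mu-H+x)\,q\,. \label{pq}
\end{equation}
Combining these with (\ref{jacobi}) and (\ref{trace}), we obtain the closed system
\begin{equation}
\begin{aligned}
x'&=x\,(\mu-H+2y-x)\,,& K'&=K\,(x+y-2H)\,,\\
y'&=y\,(-\mu-H+2x-y)\,,\qquad& H'&=-\tfrac32(H^2+\Lambda)+\tfrac12(K-xy)\,.
\end{aligned}
\label{system}
\end{equation}
Next, $pQ-qP=xy(2\mu+y-x)$ and $aV+bU=K(y-x)$, so the $\rho\rho$ component is the constraint
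\begin{equation}
\mathcal C:=\mu(H^2+\Lambda)-(xy-K)(x-y-\mu)=0\,. \label{constraint}
\end{equation}
Finally, (\ref{PQ})--(\ref{system}) give $P'+(H-\mu)P=-p(H'+2xy)$ and $Q'+(H+\mu)Q=-q(H'+2xy)$. Since $aU=-Kp$ and $bV=Kq$, we have
\begin{equation}
C_{++}+\mu P=p\,T\,,\qquad C_{--}+\mu Q=-q\,T\,,\qquad T:=H'+2xy+\tfrac32E+K\,. \label{last}
\end{equation}
But $T=0$ is just (\ref{trace}). Hence (\ref{system}) and (\ref{constraint}) exhaust the field equation.

The equations for $x$, $y$ and $K$ alone imply
\begin{equation}
\mathcal C'=-3H\mathcal C+2\mu HT\,. \label{propagate}
\end{equation}
The constraint is therefore preserved by (\ref{system}). Conversely, where $H\ne0$, the equation for $H$ follows from the other three and the constraint.

No further integration is needed to find the metric. The forms $\theta^+=ae^+$ and $\theta^-=be^-$ obey
\begin{equation}
\ud\theta^+=\ud\theta^-=\ud\rho\wedge(x\theta^++y\theta^-)+\theta^+\wedge\theta^-\,. \label{theta}
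\end{equation}
It follows that $\sigma^+=\theta^++y\,\ud\rho$ and $\sigma^-=\theta^--x\,\ud\rho$ obey $\ud\sigma^\pm=\sigma^+\wedge\sigma^-$. Thus $\sigma^+-\sigma^-=\ud v/v$ for some $v>0$. The form $\sigma^-/v$ is then closed, and we call it $\ud u$. The result is
\begin{equation}
\ud s^2=\ud\rho^2+\frac4K\,(v\,\ud u+x\,\ud\rho)\Big(\frac{\ud v}{v}+v\,\ud u-y\,\ud\rho\Big)\,, \label{metric}
\end{equation}
with volume form $(2/K)\,\ud\rho\wedge\ud v\wedge\ud u$ and Killing vectors $\partial_u$ and $u\partial_u-v\partial_v$.

Conversely, take any solution of (\ref{system}) and (\ref{constraint}) with $K\neq0$. Choose $a\ne0$ with $a'=(x-H)a$, and put $b=K/2a$, $p=ax/b$ and $q=by/a$. Then $e^+=\theta^+/a$ and $e^-=\theta^-/b$ satisfy (\ref{structure}), and (\ref{pq}) holds. So (\ref{metric}) solves TMG.

\paragraph{Spacelike orbits:}
The same calculation applies with a complex frame $e^-=\overline{e^+}$ and with $\rho=\ui\tau$, where $\tau$ is proper time. From (\ref{structure}), the reality conditions are $a=-\bar b$ and
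\begin{equation}
\ui H\in\mathbb R\,,\qquad x=-\ui\zeta\,,\qquad y=-\ui\bar\zeta\,,\qquad K=-2|a|^2<0\,, \label{reality}
\end{equation}
for a complex function $\zeta(\tau)$. Now $\sigma^-=-\overline{\sigma^+}$, and the equations $\ud\sigma^\pm=\sigma^+\wedge\sigma^-$ give $2\sigma^+=\ud v/v+\ui v\,\ud u$ with $u,v$ real. Hence
\begin{equation}
\ud s^2=-\ud\tau^2-\frac1K\Big|\frac{\ud v}{v}+\ui v\,\ud u-2\bar\zeta\,\ud\tau\Big|^2\,. \label{cosmo}
\end{equation}

\paragraph{Null orbits:}
Label the orbits by $w$. The induced metric is the square of an invariant form $c_1(w)\,v\,\ud u+c_2(w)\,\ud v/v$. If $c_1\equiv0$, this form is closed on each orbit. The null generators then have no expansion, and the spacetime is Kundt.

Otherwise we take $c_1v$ and $u-c_2/(c_1v)$ as new coordinates $v$ and $u$, and reparametrize $w$, to reach
\begin{equation}
\ud s^2=\big(v\,\ud u+\beta(w)\,\ud w\big)^2+2\,\ud w\Big(\frac{\ud v}{v}+\gamma(w)\,\ud w\Big)\,.
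\end{equation}
Let $(k,l,s)$ be dual to $(\ud v/v+\gamma\,\ud w,\ \ud w,\ v\,\ud u+\beta\,\ud w)$. Then $[k,s]=-s$, $[l,s]=\gamma s$ and $[k,l]=\beta s$, so that
\[
\nabla_kk=\nabla_ll=0\,,\quad \nabla_kl=-\nabla_lk=\tfrac12\beta s\,,\quad
\nabla_sk=s-\tfrac12\beta k\,,\quad\nabla_sl=\tfrac12\beta l-\gamma s\,.
\]
These give $S_{kk}=-1$, $S_{ks}=-\beta$, $R=4\gamma+\frac12\beta^2$ and $\nabla_kS_{sk}-\nabla_sS_{kk}=-\frac32\beta$. Equation (\ref{curl}) forces $\beta=\pm\frac23\mu$, and then $R=6\Lambda$ makes $\gamma$ constant. The frame has constant structure functions, so the solution is locally homogeneous.

\subsection{Special and generic solutions}

\subsubsection{Kundt solutions}

By (\ref{system}), each of $x$ and $y$ vanishes either identically or nowhere. If $x=0$, the substitution $v=K\tilde v/2$ turns (\ref{metric}) into
\begin{equation}
\ud s^2=\ud\rho^2+2\,\ud u\,\ud\tilde v+K\tilde v^2\,\ud u^2-4H\tilde v\,\ud u\,\ud\rho\,. \label{kundt}
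\end{equation}
This is the Kundt background of \cite{CPS2}, with $f_2=K$ and $W_1=-2H$. The constraint becomes $Ky=\mu E$, and (\ref{system}) gives
\begin{equation}
E=W_1'-\tfrac12W_1^2-2\Lambda\,,\qquad E'+(\mu-\tfrac32W_1)E=0\,, \label{CPS}
\end{equation}
which is the non-linear equation of that paper.

When $xy\neq0$, the functions $xy$ and $K$ satisfy the same linear equation. Therefore $\kappa=K/xy$ is a first integral, and the motion takes place on the cubic surface
\begin{equation}
\mu(H^2+\Lambda)=(1-\kappa)\,xy\,(x-y-\mu)\,. \label{cubic}
\end{equation}
The single phase plane of (\ref{CPS}) is thus accompanied by a one-parameter family of two-dimensional phase spaces.

\subsubsection{Algebraic classification}\label{classification}

The invariants $I=\operatorname{tr}S^2$ and $J=\operatorname{tr}S^3$ are
\begin{equation}
I=\tfrac32E^2+2PQ+4UV\,,\qquad \tfrac13J=\tfrac14E^3+E\,(UV-PQ)+PV^2+QU^2\,, \label{IJ}
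\end{equation}
where, by (\ref{PQ}),
\begin{equation}
\begin{aligned}
PQ&=xy(H+\mu+y)(H-\mu+x)\,,\qquad&UV&=-2Kxy\,,\\
PV^2&=-2Kxy^2(H+\mu+y)\,,&QU^2&=-2Kx^2y(H-\mu+x)\,.
\end{aligned}
\label{products}
\end{equation}
The condition for type I is $I^3\ne6J^2$.

We claim that \emph{a solution with $xy\ne0$ and non-constant $I$ is of type I except on isolated orbits}. The argument is a short form of part of the Goldberg--Sachs theorem \cite{NT}.

The solution is analytic in $\rho$, so if the claim fails then $I^3\equiv6J^2$. On some interval, the eigenvalues of $S$ are then $\alpha,\alpha,-2\alpha$ with $\alpha\alpha'\neq0$. The eigenvector $s$ of the simple eigenvalue is non-null. On $s^\perp$, the map $S-\alpha$ is self-adjoint and squares to zero, so either it vanishes or its image is a null line in its kernel. In both cases there is, on a smaller open set, a possibly complex null vector field $k\perp s$ with $Sk=\alpha k$.

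For every $X$ we have $(\nabla_XS)(k,k)=-2\alpha\,g(\nabla_Xk,k)=0$. Equation (\ref{curl}) then gives $(\nabla_kS)(X,k)=\mu\alpha\,\epsilon(k,X,k)=0$. Write $\nabla_kk=f_1k+f_2s$. Differentiating $Sk=\alpha k$ along $k$, we find
\begin{equation}
-3\alpha f_2\,s=k(\alpha)\,k\,,
\end{equation}
and so $k(\alpha)=f_2=0$. The first condition makes $k$ tangent to the orbits, hence proportional to $e_+$ or $e_-$. By (\ref{connection}), the second then gives $p=0$ or $q=0$. This contradicts $xy\neq0$ and proves the claim.

The invariant $I$ is non-constant for generic initial data. To see this, eliminate $K$ using (\ref{constraint}), so that $I'$ becomes a rational function of $(x,y,H)$. On $x=0$ it equals $-3(\mu+3H)E^2$ by (\ref{CPS}), where $E=y(H^2+\Lambda)/(y+\mu)$. It is therefore not identically zero.

We can also decide when two such solutions are isometric. The level sets of $I$ determine $\rho$ up to shift and sign, and they determine the two null directions $e_\pm$. Normalizing $|p|=1$ on one level set fixes the frame up to discrete changes. An isometry must preserve orientation, since $C_{\mu\nu}=-\mu S_{\mu\nu}\ne0$. Hence the metric determines the trajectory of (\ref{system}), up to a shift of $\rho$ and the reflection
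\begin{equation}
(\rho,x,y,H,K)\to(-\rho,-y,-x,-H,K)\,. \label{reflection}
\end{equation}

\subsubsection{Summary}

Near each point of a dense open set, a solution of TMG with Killing vectors obeying $[X_1,X_2]=X_1\neq0$ is one of the following:
\begin{itemize}
\item a Kundt spacetime;
\item a locally homogeneous spacetime;
\item a metric (\ref{metric}), or (\ref{cosmo}) with (\ref{reality}), where $(x,y,H,K)$ solves (\ref{system}) and (\ref{constraint}).
\end{itemize}
Every metric of the last kind is a solution. For all $\mu$ and $\Lambda$, these metrics depend on two essential parameters, namely $\kappa$ and the choice of trajectory on (\ref{cubic}). Generically they are of type I and not CSI. Since a Kundt solution has a repeated eigenvalue \cite{CPS2}, they are then not Kundt on any open set.

\section{Type I: Interpolations between Round and Squashed AdS$_3$}

\subsection{Solutions}\label{line}

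We look for trajectories on which $x$ is a non-zero constant and $y$ is not constant. Write $x=\mu-m$, where for the moment $m$ is any real number. The equations for $x$, $y$ and $K$ give
\begin{equation}
x=\mu-m\,,\qquad H=m+2y\,,\qquad K=ny\,,\qquad y'=y\,(\mu-3m-3y)\,, \label{linesol}
\end{equation}
with $n$ constant. The equation for $H$ becomes
\[
2(\mu-3m)y-6y^2=-\tfrac32(m^2+\Lambda)-6my-6y^2+\tfrac12(n-x)y\,.
\]
It holds if and only if
\begin{equation}
\Lambda=-m^2\,,\qquad n=x+4\mu=5\mu-m\,. \label{n}
\end{equation}
The constraint then holds identically, because
\[
\mu(H^2+\Lambda)=4\mu y(y+m)\,,\qquad xy-K=-4\mu y\,,\qquad x-y-\mu=-(y+m)\,.
\]
These formulae also give a solution when $x=0$.

With $\lambda=\mu-3m$, the non-constant solutions for $y$ are, up to a shift of $\rho$,
\begin{equation}
y=\frac{\lambda}{3(1\pm\ue^{-\lambda\rho})}\quad(\lambda\neq0)\,,\qquad\qquad y=\frac1{3\rho}\quad(\lambda=0)\,. \label{y}
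\end{equation}
If $n\neq0$, each of them gives a solution (\ref{metric}) of TMG. The upper sign gives (\ref{main}).

\subsection{Properties}

\paragraph{Algebraic type:}
On (\ref{linesol}) we have $H-\mu+x=2y$ and $2(H+\mu+y)=6y+n-3x$. Hence
\[
\begin{gathered}
E=2y(2y-3x)\,,\qquad PQ=xy^2(6y+n-3x)\,,\qquad UV=-2nxy^2\,,\\
PV^2=-nxy^3(6y+n-3x)\,,\qquad QU^2=-4nx^2y^3\,.
\end{gathered}
\]
Substitution in (\ref{IJ}) gives
\begin{align}
I&=6y^2\big[4y^2-10xy+8x^2-nx\big]\,,\label{Iline}\\
J&=6y^3\big[8y^3-48xy^2+(78x-9n)xy-36x^3+\tfrac12nx(17x-n)\big]\,.
\end{align}
In particular $I$ is not constant, so the metric is neither CSI nor locally homogeneous. Moreover,
\begin{equation}
I^3-6J^2=216\,y^6\big[288\,x\,y^5+\text{terms of lower degree in }y\big]\,. \label{disc}
\end{equation}
The function $y$ is monotonic and non-zero. For $m\neq\mu$, the solution is therefore of type I on all but at most five orbits.

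For $m=\mu$ we have $x=0$, and the metric is (\ref{kundt}) with $K=-\frac83\mu^2/(1\pm\ue^{2\mu\rho})$. These are Chakhad's solutions \cite{Chakhad}. They thus extend away from the chiral point, and leave the Kundt class as they do so.

\paragraph{Regularity:}
The metric (\ref{main}) is analytic and non-degenerate for all real $\rho,u$ and all $v>0$. All its scalar polynomial curvature invariants are bounded, as we now show.

The frame components of the curvature and of its covariant derivatives are polynomials in $x,y,H,a,b,p,q$. Under a constant boost, the last four have weights $1,-1,2,-2$. They can therefore enter a scalar only through
\[
ab=\tfrac12K\,,\qquad pq=xy\,,\qquad pb^2=\tfrac12Kx\,,\qquad qa^2=\tfrac12Ky\,.
\]
So every such scalar is a polynomial in $y$, and $y$ lies between $0$ and $\lambda/3$. By (\ref{Iline}), the other solutions in (\ref{y}) have a curvature singularity at $\rho=0$.

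\paragraph{The squashed end:}
As $y\to\lambda/3$, the metric (\ref{main}) tends to the solution (\ref{metric}) with constant $y=\lambda/3$. There $H+\mu+y=2x$, and (\ref{PQ}) gives
\begin{equation}
S_{\mu\nu}=(\tfrac19\mu^2-m^2)\,g_{\mu\nu}-K\chi_\mu\chi_\nu\,,\qquad
\chi=\ud\rho+\frac xb\,e^+-\frac ya\,e^-\,,\qquad \chi^2=\frac{\mu+3m}{5\mu-m}\,.
\end{equation}
For $\mu\ne-3m$ this is type D. The type D solutions are spacelike- or timelike-squashed AdS$_3$, according to the causal character of the simple eigenvector \cite{CPS1}, which here is $\chi$. For $\mu=-3m$ the squashing direction is null, and the limit is of type N.

\paragraph{The round end:}
Suppose that $m>0$ and $\mu<m$. For any $\Lambda<0$ this can be arranged by choosing the orientation. Then $y=O(\ue^{(\mu-3m)\rho})$ as $\rho\to\infty$. By (\ref{pq}),
\[
p'=(\mu-m-y)\,p\,,\qquad q'=-2(m+y)\,q\,.
\]
Thus $p$, $q$ and $H-m$ are all $O(\ue^{-\delta\rho})$, where $\delta=\min(2m,m-\mu)>0$. In Gaussian coordinates, (\ref{structure}) says that $\partial_\rho e^+=He^++qe^-$ and $\partial_\rho e^-=pe^++He^-$. Hence $\ue^{-m\rho}e^\pm$ converges to a coframe, and
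\begin{equation}
\ud s^2=\ud\rho^2+\ue^{2m\rho}\big[g_{(0)}+O(\ue^{-\delta\rho})\big]\,.
\end{equation}
The boundary metric $g_{(0)}$ is flat, since $\ue^{2m\rho}K\to0$. This end is asymptotically locally AdS$_3$. For $\mu\le-m$, which includes the chiral point, we have $\delta=2m$. The fall-off on the boundary patch covered by our coordinates is then that of Brown and Henneaux \cite{BH}.

\section{Type I: A Stationary Soliton}

\subsection{Solution}

The metric (\ref{metric}) is not defined for $K=0$. Nevertheless, a solution of (\ref{system}) and (\ref{constraint}) with $K=0$ and $xy\ne0$ still gives a solution of TMG, now with commuting Killing vectors. Choose functions with
\[
Z'=(x+y)Z\,,\qquad\Omega'=-2x/Z\,,\qquad A'=(x-H)A\,,\qquad B'=(y-H)B\,,
\]
and $ZAB\ne0$. Then $AB$ is an arbitrary non-zero constant multiple of $xy$. Put
\[
\theta^-=Z(\ud\phi-\Omega\,\ud t)\,,\qquad\theta^+=\theta^-+2\,\ud t\,.
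\]
These forms obey (\ref{theta}) without its last term. Therefore $e^+=\theta^+/A$ and $e^-=\theta^-/B$ satisfy (\ref{structure}) with $a=b=0$, $p=xA/B$ and $q=yB/A$.

Equations (\ref{pq}), and hence (\ref{PQ}), follow from (\ref{system}). The $\rho\pm$ components of the field equation are trivial, since $a=b=U=V=0$. The calculations leading to (\ref{constraint}) and (\ref{last}) apply unchanged with $K=0$, so the other components hold as well.

We apply this to the trajectory of Section \ref{line} with $n=0$. Take $\mu>0$, so that
\[
m=5\mu\,,\qquad x=-4\mu\,,\qquad y=-\frac{14\mu}{3(1+\ue^{14\mu\rho})}\,.
\]
The resulting solution, with $\Lambda=-25\mu^2$, is
\begin{equation}
\ud s^2=\ud\rho^2+F\Big\{-\ud t^2+\big[Z\,\ud\phi+(1-Z\Omega)\,\ud t\big]^2\Big\}\,, \label{soliton}
\end{equation}
where
\begin{equation}
F=1+\ue^{14\mu\rho}\,,\qquad Z=\ue^{-4\mu\rho}\big(1+\ue^{-14\mu\rho}\big)^{1/3}\,,\qquad
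\Omega=8\mu\int_{-\infty}^\rho\frac{\ud\rho}{Z}\,.
\end{equation}
In terms of the incomplete beta function, $\Omega=\frac47\mathrm B_{1-1/F}\big(\frac{13}{21},-\frac27\big)$.

\subsection{Properties}

Formulae (\ref{Iline})--(\ref{disc}) hold with $n=0$. The solution is therefore not CSI, and is of type I on all but at most five orbits. The Einstein, Schr\"odinger and warped sectors of \cite{EGJ} are CSI, so (\ref{soliton}) lies in the generic sector.

Make $\phi$ periodic. The metric is then analytic on $\mathbb R^2\times S^1$. Since $y<0$, we have $(1/Z)'>4\mu/Z$, and integration from $-\infty$ gives
\begin{equation}
0<Z\Omega<2\,. \label{bound}
\end{equation}
Hence $g_{tt}=-FZ\Omega(2-Z\Omega)<0$, so $\partial_t$ is timelike everywhere. Also $g^{tt}=-1/F<0$, so $t$ is a time function and there are no closed causal curves. The circumference of the $\phi$ circle diverges at both ends, and the spatial slices are wormholes.

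The spacetime is geodesically complete. A geodesic with conserved momenta $p_t,p_\phi$ and squared tangent $\varepsilon$ obeys
\[
\dot\rho^2=\varepsilon+\frac{\big[p_t+(\Omega-1/Z)p_\phi\big]^2-p_\phi^2/Z^2}{F}
\le\varepsilon+\frac{\big(|p_t|+|p_\phi|\,\ue^{4\mu\rho}\big)^2}{1+\ue^{14\mu\rho}}\,,
\]
where we used (\ref{bound}) and $1/Z\le\ue^{4\mu\rho}$. The right-hand side is bounded, so $\rho$ is bounded on any finite interval of affine parameter. The velocities $\dot t$ and $\dot\phi$ are continuous functions of $\rho$, and are then bounded too. The geodesic can therefore always be continued.

\section{Type I: A One-Parameter Family at $\mu=3m$}

\subsection{Solutions}

When $\mu=3m$, the flow on the surface $\kappa=4$ has a continuous family of rational trajectories. We use units with $m=1$, and set
\begin{equation}
x=\frac{\xi^2}{\eta}\,,\qquad y=\frac{\eta^2}{\xi}\,,\qquad K=4\xi\eta\,.
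\end{equation}
The equations for $x$, $y$ and $K$ hold if $\xi'=(1-H)\xi+\eta^2$ and $\eta'=-(1+H)\eta+\xi^2$. The constraint is $H^2=1+\eta^3-\xi^3+3\xi\eta$. In terms of $D=\eta-\xi$ and $\Sigma=\eta+\xi$, these three conditions are
\begin{gather}
D'=-(1+D)\Sigma-HD\,,\qquad \Sigma'=\tfrac12(\Sigma^2+D^2)-D-H\Sigma\,,\label{DS}\\
4H^2=(1+D)\big[3\Sigma^2+(D-2)^2\big]\,.\label{DSconstraint}
\end{gather}

For a constant $c>0$, define polynomials in a new coordinate $z$ by
\begin{equation}
\begin{aligned}
\Sigma&=\tfrac{\sqrt3}2\big[c(1+z)^2-c^{-1}(1-z)^2\big]\,,\qquad&D&=3z^2-1\,,\\
\Pi&=\tfrac{\sqrt3}2\big[c(1+z)^2+c^{-1}(1-z)^2\big]\,,&H&=\tfrac32z\Pi\,,
\end{aligned}
\end{equation}
and relate $z$ to $\rho$ by
\begin{equation}
z'=-\tfrac14(2z\Sigma+D\Pi)\,. \label{z}
\end{equation}
These polynomials satisfy
\begin{equation}
\Pi^2-\Sigma^2=3(1-z^2)^2\,,\qquad(1-z^2)\frac{\ud\Sigma}{\ud z}=2(\Pi-z\Sigma)\,.
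\end{equation}
The first identity gives (\ref{DSconstraint}). Multiplying (\ref{z}) by $6z$ gives the first equation of (\ref{DS}). For the second, the two identities give
\begin{align*}
(1-z^2)\Sigma'&=z^2\Sigma^2-\tfrac12D\Pi^2+(\tfrac12D-1)z\Sigma\Pi\\
&=(1-z^2)\big[\tfrac12\Sigma^2+\tfrac12D(D-2)-H\Sigma\big]\,,
\end{align*}
as required. The equation for $H$ follows from (\ref{propagate}).

We therefore have the solutions
\begin{equation}
\ud s^2=\ud\rho^2+\frac1{\xi\eta}\Big(v\,\ud u+\frac{\xi^2}{\eta}\,\ud\rho\Big)\Big(\frac{\ud v}v+v\,\ud u-\frac{\eta^2}{\xi}\,\ud\rho\Big)\,,\qquad
\ud\rho=-\frac{4\,\ud z}{2z\Sigma+D\Pi}\,,
\end{equation}
with $\xi=\frac12(\Sigma-D)$ and $\eta=\frac12(\Sigma+D)$. They are rational in $(z,u,v)$, and are defined away from the finitely many zeros of $\xi\eta\,(2z\Sigma+D\Pi)$.

\subsection{Properties}

As polynomials in $z$, $H$ has degree exactly 3, while $\xi$ and $\eta$ have degree at most 2. Hence $E=H^2-1-5\xi\eta$ has degree 6. From (\ref{products}),
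\[
PQ=\xi\eta(H^2-9)+(H+3)\xi^3+(H-3)\eta^3+\xi^2\eta^2\,,\qquad UV=-8\xi^2\eta^2\,,
\]
and both have degree at most 10. Thus $I$ has degree 12. By Section \ref{classification}, every member of the family is inhomogeneous, and is of type I away from isolated orbits.

The parameter $c$ is essential. The values of $x$ and $y$ determine $\xi$ and $\eta$, since $\xi^3=x^2y$ and $\eta^3=xy^2$. Then $D$ and the sign of $H$ determine $z$. At fixed $z$, $\Sigma$ is strictly increasing in $c$, so $c$ is determined. The reflection (\ref{reflection}) acts as $(c,z)\to(1/c,-z)$. Distinct values $c\ge1$ therefore give metrics that are not locally isometric.

\section{Conclusion}

We have reduced TMG with a two-dimensional non-abelian symmetry algebra, outside the Kundt and homogeneous classes, to the system (\ref{system}) with the constraint (\ref{constraint}). This system contains the non-linear Kundt equation of \cite{CPS2}, and its generic solution is algebraically general and inhomogeneous. We have given such solutions explicitly for every $\mu$ and every $\Lambda\le0$, together with a complete stationary soliton at $\Lambda=-25\mu^2$ and a continuous family at $\Lambda=-\mu^2/9$.

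For $\Lambda>0$ the reduction and the classification hold, but we have no type I trajectory in closed form, because (\ref{linesol}) is then complex. We have not studied the extension of (\ref{main}) beyond its coordinate patch. Since one of its ends is squashed, it does not decide whether chiral gravity has regular non-Einstein solutions with only AdS$_3$ boundaries \cite{MSS,CdBD}. The general Robinson--Trautman solution, with no symmetry assumed, remains open.

\end{document}
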